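# Beating the Direct Estimator in Every Small Area When the Sampling Variances Are Unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theory of the Fay–Herriot model usually treats the sampling variances as known, although in a small area they are estimated from very few degrees of freedom. We let each sampling variance be an arbitrary unknown number, estimated on a fixed number $\nu\ge1$ of degrees of freedom. Using a new estimator of the model variance, we construct a predictor with three properties. (i) Under a rank condition, its mean squared error (MSE) is below that of the direct estimator in every area and at every parameter value, once the areas outnumber the covariates by three. (ii) It never overshrinks. (iii) As the number of areas grows, it attains the smallest average MSE possible under (i), whatever the distribution of the sampling variances. A version that is linear in the area's own direct estimate is optimal in its class and has a strictly positive, second-order unbiased MSE estimator. We also determine the cost of not knowing the variances. The largest guaranteed share of the known-variance gain is $\nu/(\nu+2)$. When the variances are in fact equal, the cost of (i) decays exponentially in $\nu$, with an exponent that we find exactly.

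## 1 Introduction

Statistical agencies replace direct survey estimates for small domains by model-based predictions on the strength of two promises: the prediction is more accurate, and its accuracy can be reported reliably. For area level data, both promises are usually justified within the model of Fay and Herriot (1979), with known sampling variances. In practice, variance estimates are smoothed and then treated as the truth (Rao and Rao 2026). Errors in them can damage both the predictions and their stated accuracy (Bell 2008). We ask what can still be promised when nothing is assumed about these variances.

**The two-level model with estimated sampling variances.** For $i=1,\dots,m$:

- Level 1 (sampling model): $y_i=\theta_i+e_i$, with $e_i\sim N(0,D_i)$ and $S_i\sim D_i\chi^2_{\nu_i}$;
- Level 2 (linking model): $\theta_i=x_i'\beta+v_i$, with $v_i\sim N(0,A)$.

All the $e_i,S_i,v_i$ are independent. We observe $(y_i,S_i)$ and write $s_i^2=S_i/\nu_i$. The integers $\nu_i\ge1$ and the $m\times p$ matrix $X$ with rows $x_i'$ are known. The parameters $\beta\in R^p$, $A\ge0$ and $D_1,\dots,D_m>0$ are unknown. The $D_i$ are incidental parameters in the sense of Neyman and Scott (1948). One example is the nested error model with area level covariates and a separate error variance in each area.

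Write $M_i(\hat\theta_i)=E(\hat\theta_i-\theta_i)^2$, and call $D_i-M_i(\hat\theta_i)$ the *gain* over the direct estimator $y_i$. A predictor is *safe* if its gain is nonnegative at every parameter value. With known parameters, the best predictor is $(1-B_i)y_i+B_ix_i'\beta$, where $B_i=D_i/(A+D_i)$, and its gain is $D_i^2/(A+D_i)$. Smoothing the variances is not safe. Even with $\beta$ and $A$ known, a smoothed factor $B$ has negative gain in every area with $B_i<B/2$.

For known $D_i$, Prasad and Rao (1990) obtained an MSE estimator that is second-order unbiased, meaning that its bias is $o(m^{-1})$. Hirose and Lahiri (2017) showed that one area-specific estimator of $A$ can prevent overshrinkage, make the estimated $B_i$ second-order unbiased, and give a strictly positive second-order unbiased MSE estimator. Dominance over the direct estimator was studied by Morris (1983), Brown, Nie and Xie (2011) and Maruyama, Brown and George (2022), with variances known at least up to a common factor.

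For unknown $D_i$, the MSE approximations of Rivest and Vandal (2002) and Wang and Fuller (2003) require large $\nu_i$. You and Chapman (2006), Maiti, Ren and Sinha (2014) and Sugasawa, Tamae and Kubokawa (2017) place parametric priors on the $D_i$. Gu and Koenker (2017) and Zhao and Sugasawa (2026) proceed nonparametrically and aim at the average risk. Berger and Bock (1976) dominate the direct estimators in total risk. To our knowledge, no earlier method combines a guarantee for each area with an optimality property when the $\nu_i$ stay fixed.

We construct a procedure with the following properties.

- **Property 1.** Its gain is strictly positive in every area and at every parameter value, in finite samples.
- **Property 2.** Its shrinkage factor lies strictly between 0 and 1.
- **Property 3.** Asymptotically, no safe predictor has a smaller average MSE, not even one that knows $\beta$, $A$ and the distribution of the sampling variances.
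- **Property 4.** Its MSE has a strictly positive second-order unbiased estimator.

The procedure has two versions. The *unrestricted* version has Properties 1–3. The *linear* version has all four, with the competitors in Property 3 limited to predictors that are affine in $y_i$. For $\nu_i\ge2$ we also obtain a second-order unbiased estimator of $B_i$ with values in $(0,1)$.

Several ingredients are classical. With $\beta$ and $A$ known, the problem is a common mean problem with one known variance, and our reference weight is of the kind used there (Graybill and Deal 1959; Brown and Cohen 1974; Cohen and Sackrowitz 1974). Sinha (1985) treated unbiased variance estimation in that literature. Minimizing an average risk subject to a bound on the pointwise risk is the idea of Hodges and Lehmann (1952). Koenker and Gu (2026) give an empirical Bayes version for a common known variance, in which the bound holds asymptotically. Our task is to meet the bound exactly, with $m+p+1$ unknown parameters, at no asymptotic cost.

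Section 2 gives the construction and the main theorem. Section 3 computes the cost of unknown variances, including the balanced case. Section 4 relates the solution to hierarchical Bayes prediction. Proofs are in the Appendix.

## 2 A New Estimator of $A$ and the Resulting Predictor

Fix an area $i$ and write $D=D_i$, $\nu=\nu_i$, $\mu=x_i'\beta$ and $\rho=\nu/(\nu+2)$. The construction is repeated for each area. Our predictor is
$$\hat\theta_i=(1-\hat B_i)y_i+\hat B_i\hat\mu,\qquad \hat B_i=b\Big(\frac{y_i-\hat\mu}{\sqrt{\hat A}},\frac{S_i}{\hat A}\Big),\tag{1}$$
where $\hat A$, $\hat\mu$ and the function $b$ are computed from the other areas.

**A one-area problem.** A *weight* is a measurable function $b(u,w)$ from $R\times(0,\infty)$ to $[0,1]$. It is *linear* if it does not depend on $u$. Let $v\sim N(0,a)$, $e\sim N(0,d)$ and $w\sim d\chi^2_\nu$ be independent, let $u=\eta+v+e$, and define
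$$G(b;a,\eta,d)=E(2ebu-b^2u^2).$$
Given the other areas, the gain of (1) is
$$\hat A\,G\big(b;\,A/\hat A,\,(\mu-\hat\mu)/\sqrt{\hat A},\,D/\hat A\big).\tag{2}$$
Write $E_d$ and $G_d(b)$ when $a=1$ and $\eta=0$. Put $B(d)=d/(1+d)$ and $\omega(d)=d^2/(1+d)$. Since $E_d(e\mid u,w)=B(d)u$,
$$G_d(b)=\omega(d)-E_d[\{b-B(d)\}^2u^2].\tag{3}$$
A weight is *safe* if $G_d(b)\ge0$ for all $d>0$. An example is $b_0(w)=w/(w+\nu+2)$ (Lemma 3). For $A>0$ and a distribution $H$ with compact support in $(0,\infty)$, define
$$G_H(b)=\int G_{D/A}(b)\,dH(D),\qquad R^*(A,H)=\int D\,dH-A\sup_{b\text{ safe}}G_H(b).$$
Define $R^*_L(A,H)$ in the same way, using linear weights only.

**The estimator of $A$.** Split the areas other than $i$ into groups $J_0,\dots,J_9$, without using the responses. In group $k$, ordinary least squares gives $\hat\beta_k$, the residual sum of squares $Q_k$, leverages $h_{kj}$, and the fitted value $\hat\mu_k=x_i'\hat\beta_k=\sum_{j\in J_k}c_{kj}y_j$. With $n_k=|J_k|-p$, put
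$$\hat A_k=\frac{Q_k-\sum_{j\in J_k}(1-h_{kj})s_j^2}{n_k},\qquad T_k=\frac{Q_k}{n_k}+\Big(\frac1{n_k}\sum_{j\in J_k}s_j^4\Big)^{1/2}.$$
The moment estimator $\hat A_k$ is unbiased for $A$. Define $\hat A_J$, $\hat\mu_J=\sum_{j\in J}c_jy_j$, $n_J$ and the residuals $r_j$ likewise from the union $J=J_1\cup\dots\cup J_9$.

Let $\bar A$ and $\bar\mu$ be the medians of the $\hat A_k$ and of the $\hat\mu_k$, $k=1,\dots,9$. Let $T$ be the *geometric mean of the five largest* of $T_1,\dots,T_9$, and let
$$\delta=\max_{1\le k\le9}\big(n_k^{-1/2}+|J_k|\max_jc_{kj}^2\big).$$
Let $\tilde A$ be the point nearest to $\hat A_J$ with $|\tilde A-\bar A|\le\delta^{1/2}T$. Let $\hat\mu$ be the point nearest to $\hat\mu_J$ with $(\hat\mu-\bar\mu)^2\le\delta^{1/2}T$. Our estimator of the model variance is
$$\hat A=\max(\tilde A,\ \delta^{1/8}T)>0.\tag{4}$$

The median of group estimates is a familiar device (Nemirovsky and Yudin 1983). Here its error is governed by the five quietest groups, while $T$ measures the five noisiest. The geometric mean keeps an accidentally small $S_j$ from collapsing $T$. The result is a bound on the *relative* error of $\hat A$ that holds for all parameter values (Lemma 1). In regular problems the corrections are inactive with high probability (Lemma 2).

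**The choice of weight.** For the unrestricted version, consider smooth weights $\psi$ that are even in $u$ and have compact support. For the linear version, consider smooth linear weights with compact support in $w$. Fix a countable family of such $\psi$ with this property: for each integer $k$, every even (respectively linear) weight vanishing for $w\notin[1/k,k]$ is an a.e. limit of members vanishing for $w\notin[1/(2k),2k]$. Such a family exists because $L^1$ is separable.

The *dictionary* lists, in any order, the weights
$$b=(1-\varepsilon)\psi+\varepsilon b_0,\qquad\varepsilon\in(0,1]\text{ rational},\qquad\inf_{d>0}G_d(b)/\omega(d)>0.$$
Put $\varphi_b=(2b-b^2)u^2-2\partial_u(bu)$. Stein's identity gives $E_d\varphi_b=G_d(b)$. The *rank* of $b$ is the least integer $K\ge3$, not smaller than its position in the list, for which

- (a) $G(b;a,\eta,d)\ge\omega(d)\{K^{-1}-K(|a-1|+\eta^2)\}$ for all $a\ge0$, $\eta\in R$ and $d>0$;
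- (b) $|\varphi_b|+(1+|u|)|\partial_u\varphi_b|+w|\partial_w\varphi_b|\le K(1+u^2)$;
- (c) in the linear version, $\ell=w\,\partial_w\log b$ satisfies $|\ell|+w|\partial_w\ell|\le K$.

Every rank is finite (Lemma 4).

Let $\mathcal P\subset J_0$ be a set of *peers* of area $i$, that is, areas with $\nu_j=\nu$ whose variances are expected to resemble $D$. Let $K$ be the largest integer with
$$K\le\log|\mathcal P|,\qquad C_0K^2\delta^{1/4}<1,$$
where $C_0\ge1$ is the absolute constant of Lemma 1. Among the weights of rank at most $K$, let $\hat b$ maximize
$$\hat G(b)=\frac1{|\mathcal P|}\sum_{j\in\mathcal P}\varphi_b\Big(\frac{y_j-x_j'\hat\beta_0}{\sqrt{\hat A_0}},\frac{S_j}{\hat A_0}\Big).$$
If $\hat A_0\le0$, take the first of these weights. In (1) we use $b=\hat b$ when $\hat A=\tilde A$, and $b=b_0$ otherwise.

**Few areas.** This construction is unavailable if some group has $n_k\le0$ or a design of rank below $p$, or if no weight has rank at most $K$. Whether that happens does not depend on the responses. In that case, let $\hat\mu$ and $Q$ be the fitted value and residual sum of squares from ordinary least squares on all $m$ areas, and use
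$$\hat B_i=\frac{\gamma^2S_i}{3(\nu+2)Q_+},\qquad Q_+=Q+\sum_{j=1}^mS_j.\tag{5}$$
Here $\gamma$ is the smallest eigenvalue among the $2\times2$ principal submatrices of $I-X(X'X)^{-1}X'$. It is positive when $X$ keeps rank $p$ after any two rows are deleted.

**Estimators of the MSE and of $B_i$.** Put
$$\hat\sigma^2=n_J^{-2}\sum_{j\in J}(r_j^2-s_j^2-\hat A_J)^2,\qquad\hat V=\sum_{j\in J}c_j^2r_j^2.$$
For the linear version, with $b$ the weight used in (1), define
$$\hat M_i=\frac{S_i}2\int_0^1t^{\nu/2-1}\{1-b(tS_i/\hat A)\}^2dt+\hat B_i^2\Big[\hat A\Big\{1+\tanh\frac{2\hat\sigma^2\ell(S_i/\hat A)}{\hat A^2}\Big\}+\hat V\Big].\tag{6}$$
For $\nu\ge2$, let $\xi\sim\mathrm{Beta}(1,\nu/2-1)$, with $\xi=1$ if $\nu=2$. Averaging over $\xi$ only, define
$$\tilde B_i=1-E_\xi\exp\{-(1-2c)z-cz^2\},\qquad z=\frac{\xi S_i}{2\hat A},\quad c=\frac12\min\Big(1,\frac{\hat\sigma^2}{\hat A^2}\Big).\tag{7}$$
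When (5) is in use, set $\hat M_i=s_i^2$ and $\tilde B_i=\hat B_i$.

The regularity conditions R1–R3 are stated in Appendix A. Under R3 the $D_j$ are random with $D_i\sim H$, and $\bar M_i$ denotes the MSE averaged over them.

**Theorem 1.** *Suppose that $m\ge p+3$, that all $\nu_j\ge1$, and that $X$ keeps rank $p$ after any two rows are deleted.*

*(i) For both versions, $M_i(\hat\theta_i)<D_i$ for all $\beta\in R^p$, $A\ge0$ and $D_1,\dots,D_m>0$.*

*(ii) With probability one, $0<\hat B_i<1$, $\hat M_i>0$ and $0<\tilde B_i<1$.*

*(iii) Under R1–R3, the unrestricted version satisfies $\bar M_i(\hat\theta_i)\to R^*(A,H)$, while every safe predictor has $\bar M_i\ge R^*(A,H)$ for every $m$. The same holds for the linear version, with $R_L^*$ in place of $R^*$ and with safe predictors that are affine in $y_i$.*

*(iv) Under R1–R2, the linear version satisfies $E\hat M_i-M_i(\hat\theta_i)=O(m^{-3/2}\log^2m)$.*

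*(v) Under R1–R2, if $\nu\ge2$, then $E\tilde B_i-B_i=O(m^{-3/2})$.*

Part (i) needs no bounds on the variances and holds however badly the peers are chosen. Its requirement $m\ge p+3$ is the one that Morris (1983) needed for equal, known variances. The proof is in Appendix B.

## 3 The Cost of Unknown Variances and the Balanced Case

We now compare safe prediction with what could be done if the $D_j$ were known.

**Theorem 2.** *Let $A>0$.*

*(i) For every $H$,*
$$R^*(A,H)\le R_L^*(A,H)\le\int\Big\{D-\frac{\nu}{\nu+2}\,\frac{D^2}{A+D}\Big\}dH(D).$$
*If $\rho'>\nu/(\nu+2)$, no predictor has gain at least $\rho'D^2/(A+D)$ for all $D>0$, even if all the other parameters are known.*

*(ii) Let $H$ be the point mass at $D$, and put $\kappa=A/(2A+D)$. Then*
$$\lim_{\nu\to\infty}-\frac1\nu\log\Big\{R^*(A,H)-\frac{AD}{A+D}\Big\}=\frac{\kappa-1-\log\kappa}2,$$
*and the same holds for $R_L^*$.*

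By part (i), one degree of freedom secures a third of the known-variance gain, and eight secure 80%.

Part (ii) covers the case in which the peers share one variance, so that smoothing would be exactly right. Plugging in $s_i^2$ then costs a term of order $1/\nu$ (Wang and Fuller 2003). The best safe predictor pays only an exponentially small amount. When $D=A$, the exponent is about $0.216$.

## 4 A Bayesian Description of the Optimal Weight

If $\beta$, $A$ and $H$ are known, the Bayes predictor uses the posterior mean $b_H=E\{B(D/A)\mid u,w\}$. Correctly specified models that shrink both means and variances aim at this weight.

**Theorem 3.** *There is an a.e. unique safe weight $b^*$ that maximizes $G_H$, and $G_H(b^*)<G_H(b_H)$. Moreover, $b^*$ is the limit in measure of posterior means of $B(D/A)$ under priors proportional to $H$ plus finitely many point masses.*

Hence no sequence of safe predictors attains the Bayes risk in the limit. The best safe weight comes from adding prior mass at selected variances, which protects atypical areas.

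## 5 Concluding Remarks

Dominance in every area, protection from overshrinkage, and positive second-order unbiased MSE estimation do not require known sampling variances, a model for them, or growing degrees of freedom. Among safe predictors, one procedure is asymptotically best for every distribution of the variances.

The results have limits. They use normality and the independence of $y_i$ and $S_i$. We have not optimized the constants. As stated, the procedure leaves the very cautious rule (5) only for extremely large $m$, so Theorem 1 shows what is attainable and does not supply a tuned method. We report no numerical study. We also do not know whether the unrestricted version has a positive second-order unbiased MSE estimator.

The estimators (6) and (7) can be used without these devices. The proofs of parts (iv) and (v) apply unchanged to $\hat A=\max(\hat A_J,1/m)$, $\hat\mu=\hat\mu_J$ and any fixed linear weight satisfying (c). This includes the usual plug-in weight $w/(w+\nu)$.

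## Appendix A. Regularity Conditions and Lemmas

- **R1.** The numbers $p$ and $\nu$ are fixed, the $x_j$ are uniformly bounded, and $|\mathcal P|\to\infty$. For some $c_0>0$ and all large $m$, each group satisfies $|J_k|\ge c_0m$ and $\sum_{j\in J_k}x_jx_j'\succeq c_0mI$.
- **R2.** $A>0$ is fixed, and all $D_j$ lie in a fixed compact subinterval of $(0,\infty)$.
- **R3.** The $D_j$ are independent with distributions $H_j$, where $H_i=H$ is fixed and $|\mathcal P|^{-1}\sum_{j\in\mathcal P}H_j\to H$ weakly.

R3 allows identically distributed variances and variance strata. It also allows distributions that vary continuously with a covariate, with near neighbors as peers.

Below, $C$ is a generic constant and $\|\cdot\|_q$ is the $L^q$ norm. A polynomial $Y$ of degree at most two in normal variables satisfies $\|Y\|_q\le(q-1)\|Y\|_2$ for $q\ge2$ (Janson 1997, Chapter 5). We also use the identity
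$$E\{\chi^2_\nu f(\chi^2_\nu)\}=\nu Ef(\chi^2_{\nu+2}).\tag{8}$$

**Lemma 1.** *Let $\zeta=|\tilde A-A|+(\hat\mu-\mu)^2$. There is an absolute constant $C_0$ such that, whenever $\delta\le1$, and for all parameter values,*
$$E\frac{\zeta}{\hat A(\hat A+D)}\le C_0\,\delta^{1/4}\,E\frac1{\hat A+D}.$$

*Proof.* Let $d_k=(n_k^{-1}\sum_{j\in J_k}D_j^2)^{1/2}$ and $\tau_k=A+d_k$. Let $\tau$ be the geometric mean of the five largest of $\tau_1,\dots,\tau_9$.

The residual covariance matrix in group $k$ has Frobenius norm at most $\sqrt{n_k}\,\tau_k$. Hence $\mathrm{Var}(\hat A_k)\le4\tau_k^2/n_k$. By Cauchy–Schwarz,
$$\mathrm{Var}(\hat\mu_k)=\sum_jc_{kj}^2(A+D_j)\le\delta\tau_k.$$
A median of nine numbers lies within the range of any five of them. The five smallest $\tau_k$ are at most $\tau$. Using those five groups, $\zeta_0=|\bar A-A|+(\bar\mu-\mu)^2$ satisfies
$$\|\zeta_0\|_6\le C\delta\tau.\tag{9}$$

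Next, $EQ_k/n_k\le\tau_k$ and $Es_j^4\le3D_j^2$, so $ET_k\le3\tau_k$. Since $T\le\tau\max_k(T_k/\tau_k)$, we get $ET\le27\tau$.

For a lower bound on $T_k$, note that $Q_k$ is at least $A$ times a $\chi^2_{n_k}$ variable. Cauchy–Schwarz also gives
$$\Big(n_k^{-1}\sum_js_j^4\Big)^{1/2}\ge d_k\sum_j\frac{D_j^2}{n_kd_k^2}\,\frac{s_j^2}{D_j}.$$
So $T_k/\tau_k$ is at least a convex combination of $\chi_1^2$ variables. By Jensen's inequality,
$$E(\tau_k/T_k)^{12/25}\le E(\chi_1^2)^{-12/25}<\infty.$$
Now $T$ is at least the geometric mean of the $T_k$ over the five groups that define $\tau$, and these are independent. Thus $Y=\max(1,\tau/T)$ satisfies $EY^{12/5}\le C$.

By construction, $\zeta\le2\zeta_0+3\delta^{1/2}T$. Also $\hat A_k\le T_k$ implies $\bar A\le T$, so $\delta^{1/8}T\le\hat A\le2T$. Therefore
$$\frac{\zeta}{\hat A(\hat A+D)}\le\frac{\delta^{-1/4}\zeta}{T(T+D)}\le\frac{\delta^{-1/4}}{\tau+D}\Big(\frac{2\zeta_0}{\tau}+3\delta^{1/2}\Big)Y^2.$$
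By (9) and Hölder's inequality with exponents $6$ and $6/5$, the expectation is at most $C\delta^{1/4}/(\tau+D)$. Finally, Jensen's inequality gives $E(\hat A+D)^{-1}\ge(54\tau+D)^{-1}$. ∎

**Lemma 2.** *Let $\Delta=\hat A_J-A$, $\eta_J=\hat\mu_J-\mu$ and $\sigma^2=E\Delta^2$. Let $\mathcal G$ be the event that $\hat A=\tilde A=\hat A_J\in[A/2,2A]$ and $\hat\mu=\hat\mu_J$. Under R1–R2, $K\to\infty$. For every $q\ge2$, uniformly in the $D_j$,*
$$\|\Delta\|_q+\|\eta_J\|_q=O(m^{-1/2}),\qquad\|\hat\sigma^2-\sigma^2\|_q+\|\hat V-E\eta_J^2\|_q=O(m^{-3/2}),$$
$$P(\mathcal G^c)=O(m^{-q}),\qquad\|\hat A\|_q+\|\hat\mu-\mu\|_q=O(1).$$

*Proof.* By R1, all least squares coefficients are $O(m^{-1})$. So $\delta$ is of exact order $m^{-1/2}$, and $K\to\infty$. The variance bounds in Lemma 1 show that the errors of the $\hat A_k$, of $\hat A_J$ and of all fitted values are $O(m^{-1/2})$ in $L^q$.

Put $\epsilon_j=v_j+e_j$ and $U_j=\epsilon_j^2-s_j^2-A$. The $U_j$ are independent and centered, with bounded moments. In $L^q$,
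$$\Delta=n_J^{-1}\sum_jU_j+O(m^{-1}),\qquad\hat\sigma^2=n_J^{-2}\sum_jU_j^2+O(m^{-3/2}),\qquad\hat V=\sum_jc_j^2\epsilon_j^2+O(m^{-3/2}).$$
Rosenthal's inequality for sums of independent variables gives the bounds on $\hat\sigma^2$ and $\hat V$.

All moments of $T$ are bounded, and $T\ge\min_kQ_k/n_k$. By Markov's inequality, outside an event of probability $O(m^{-q})$,
$$A/2\le T\le m^{1/32},\qquad|\Delta|+|\hat A_J-\bar A|+(\hat\mu_J-\bar\mu)^2\le m^{-1/3}.$$
For large $m$ these inequalities imply $\mathcal G$. The last claim holds because $\hat A\le2T$ and $\hat\mu$ lies between $\hat\mu_J$ and $\bar\mu$. ∎

**Lemma 3.** *$E_db_0^2\le B(d)^2$, and $G(b_0;a,\eta,d)\ge\omega(d)\{\rho-(a+\eta^2-1)^+\}$.*

*Proof.* Let $t\sim\chi^2_{\nu+2}/(\nu+2)$, which has mean one. By (8) and Jensen's inequality,
$$E_db_0=\rho d\,E(1+dt)^{-1}\ge\rho B(d).$$
Again by (8),
$$E_d[b_0\{b_0-B(d)\}]=\rho\,\omega(d)\,E\frac{t-1}{(1+dt)^2}\le0,$$
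because $(1+dt)^{-2}$ decreases in $t$. Hence $E_db_0^2\le B(d)E_db_0$, which implies $E_db_0^2\le B(d)^2\le\omega(d)$. The second claim follows from
$$G(b_0;a,\eta,d)=2dE_db_0-(a+\eta^2+d)E_db_0^2\ge dE_db_0-(a+\eta^2-1)^+E_db_0^2.\qquad∎$$

**Lemma 4.** *Every weight in the dictionary has finite rank. The supremum of $G_H$ over the dictionary equals its supremum over all safe weights (in the linear version, over all safe linear weights).*

*Proof. Finite rank.* Conditions (b) and (c) hold for some $K$ because $\psi$ is smooth with compact support. For (a), it suffices to show
$$|G(b;a,\eta,d)-G_d(b)|\le C\omega(d)(|a-1|+\eta^2).\tag{10}$$
For a linear weight, the left side is $|a-1+\eta^2|E_db^2$. Since $b\le Cb_0$, Lemma 3 gives (10).

In the unrestricted version, put $h=(1-\varepsilon)\psi u$. Stein's identity gives
$$G(b;a,\eta,d)=G(\varepsilon b_0;a,\eta,d)+E\Psi(u,w),\qquad\Psi=2d\,\partial_uh-2\varepsilon b_0uh-h^2.$$
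The first term is covered by the linear case. The function $\Psi$ is even in $u$, and $|\partial_u^2\Psi|\le C(1+d)b_0^2$, because $b_0$ is bounded below on the support of $h$. Since $u\sim N(\eta,a+d)$, the expectation $E\Psi$ is even in $\eta$, with
$$\partial_\eta^2E\Psi=2\partial_aE\Psi=E\partial_u^2\Psi.$$
This is at most $C(1+d)B(d)^2=C\omega(d)$ in absolute value, which proves (10).

*Approximation.* Let $b$ be safe. By concavity of $G_d$, we may take $b$ even in $u$. Put $g=bu$ and $f=g^2-2B(d)ug$. Then
$$E_df\le0,\qquad-B(d)^2u^2\le f\le g^2,\qquad E_dg^2\le4\omega(d),$$
where the last bound follows from (3) and the triangle inequality.

Use the slowly varying cutoff $\lambda(w)=\min\{1,(2-|\log w|/L)^+\}$. Since $\lambda^2\le\lambda$ and $\lambda(d)E_df\le0$,
$$-G_d(\lambda b)\le E_d[\lambda(w)f]\le E_d[\{\lambda(w)-\lambda(d)\}^+g^2]+\omega(d)E_d\{\lambda(d)-\lambda(w)\}^+.\tag{11}$$
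We have $|\lambda(w)-\lambda(d)|\le|\log(w/d)|/L$. So the last term is at most $C\omega(d)/L$. For $d\ge1$ the same bound holds for the first term, because $g^2\le u^2$ and $E_du^2\le4\omega(d)$.

For $d<1$, $\lambda(w)>\lambda(d)$ forces $w>d$, so $\{\lambda(w)-\lambda(d)\}^+\le w/(dL)$. The density $p_d$ of $(u,w)$ satisfies
$$p_d\le2^{(\nu+1)/2}e^{-w/(4d)}p_{2d}.$$
Hence the first term of (11) is at most $CL^{-1}E_{2d}g^2\le16C\omega(d)/L$.

Thus $G_d(\lambda b)\ge-C\omega(d)/L$ for *all* $d$. Also $G_H(\lambda b)\to G_H(b)$ as $L\to\infty$.

Fix $L$. Choose members $\psi_n\to\lambda b$ a.e. such that $\lambda b$ and all $\psi_n$ vanish for $w$ outside one compact interval $I$. Then
$$\frac{|G_d(\psi_n)-G_d(\lambda b)|}{\omega(d)}\le\frac{2E_d(|\psi_n-\lambda b|u^2)}{\omega(d)}\le\frac{2P_d(w\in I)}{B(d)^2}.$$
The right side tends to zero as $d\to0$ or $d\to\infty$. The middle expression tends to zero uniformly for $d$ in compact sets, by dominated convergence. So the left side tends to zero uniformly in $d$.

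Given a rational $\varepsilon\in(0,1)$, we can therefore find $\psi$ with $G_H(\psi)\ge G_H(b)-\varepsilon$ and $G_d(\psi)\ge-\varepsilon\rho\,\omega(d)/2$ for all $d$. By concavity and Lemma 3,
$$G_d\{(1-\varepsilon)\psi+\varepsilon b_0\}\ge(1-\varepsilon)G_d(\psi)+\varepsilon\rho\,\omega(d)\ge\varepsilon\rho\,\omega(d)/2.$$
So this weight is in the dictionary. Letting $\varepsilon\to0$ completes the proof, since all weights in the dictionary are safe. ∎

**Lemma 5.** *Fix $\beta$ and $A>0$. Let the data from the other areas have any distribution that is free of $D$, and be independent of area $i$. For every predictor there is a weight $b$ such that its gain is at most $AG_{D/A}(b)$ for all $D$. If the predictor is affine in $y_i$, then $b$ can be taken linear.*

*Proof.* We may assume that the MSE is finite for some $D$. Average the predictor over the other areas. The result does not depend on $D$, and by Jensen's inequality its MSE is no larger. Write it as $y_i-\sqrt A\,g(u,w)$, with $u=(y_i-\mu)/\sqrt A$ and $w=S_i/A$. With $d=D/A$, its gain is
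$$A[\omega(d)-E_d\{g-B(d)u\}^2].$$
Replace $g$ by its odd part in $u$, and then project its value onto the segment between $0$ and $u$. Neither step decreases the gain for any $d$. The outcome has the form $bu$ for a weight $b$, and $b$ is linear if $g$ was affine in $u$. ∎

## Appendix B. Proof of Theorem 1

### B.1 Proof of part (i)

*The main construction.* Condition on the other areas and use (2). If $\hat A=\tilde A$, then $|a-1|+\eta^2=\zeta/\hat A$, and $\hat b$ satisfies (a). Otherwise $\hat A>\tilde A$, so $(a+\eta^2-1)^+\le\zeta/\hat A$, and Lemma 3 applies with $\rho\ge1/3\ge1/K$.

In both cases, since $\hat A\,\omega(D/\hat A)=D^2/(\hat A+D)$, the conditional gain is at least
$$\frac{D^2}{\hat A+D}\Big(\frac1K-\frac{K\zeta}{\hat A}\Big).$$
Lemma 1 and the choice of $K$ give
$$D-M_i(\hat\theta_i)\ge\frac{D^2}K\big(1-C_0K^2\delta^{1/4}\big)E\frac1{\hat A+D}>0.$$

*The rule (5).* Write $I-X(X'X)^{-1}X'=UU'$ with $U'U=I_{m-p}$, and let $a_j'$ be the $j$th row of $U$. Then $z=U'y\sim N(0,\Sigma)$, where $\Sigma=AI+\sum_jD_ja_ja_j'$. Moreover,
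$$Q=|z|^2,\qquad y_i-\hat\mu=a_i'z,\qquad E(e_i\mid z)=Da_i'\Sigma^{-1}z.$$
Put $\alpha=\gamma^2/\{3(\nu+2)\}$, $R_t=(I+2t\Sigma)^{-1}$, $D_t=D/(1+2tD)$ and
$$\Lambda(t)=Ee^{-tQ_+}=|R_t|^{1/2}\prod_j(1+2tD_j)^{-\nu_j/2}.$$
Under the probability measure obtained by weighting with $e^{-tQ_+}$, the variables $z\sim N(0,\Sigma R_t)$ and $S_i\sim D_t\chi^2_\nu$ are independent. Using $Q_+^{-1}=\int_0^\infty e^{-tQ_+}dt$ and $Q_+^{-2}=\int_0^\infty te^{-tQ_+}dt$, the gain equals
$$\alpha\nu\int_0^\infty\big\{2D\,a_i'R_ta_i-\alpha(\nu+2)D_t\,t\,a_i'\Sigma R_ta_i\big\}D_t\Lambda(t)\,dt.$$
Since $t\Sigma R_t\preceq I/2$, $|a_i|\le1$ and $D_t\le D$, this is at least
$$\alpha\nu D\int_0^\infty\big(2a_i'R_ta_i-\gamma^2/6\big)D_t\Lambda(t)\,dt.\tag{12}$$

Let $D_{j_1}\ge D_{j_2}$ be the two largest variances among the other areas, and put $\tau_*=\max(A,D,D_{j_2})$. Then $\Sigma\preceq2\tau_*I+D_{j_1}a_{j_1}a_{j_1}'$. The component of $a_i$ orthogonal to $a_{j_1}$ has squared length at least $\gamma$. Hence
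$$a_i'R_ta_i\ge\frac\gamma{1+4\tau_*t}\ge\frac{\gamma^2}{2(1+2\gamma\tau_*t)}.$$

Up to a constant, $D_t\Lambda(t)$ is a product of factors $(1+2ct)^{-1/2}$ with $c>0$. At least three of them have $c\ge\gamma\tau_*$:

- If $\tau_*=A$, use three eigenvalues of $\Sigma$. This is where $m-p\ge3$ is needed.
- If $\tau_*=D$, use the two factors in $D_t$ and one from $S_i$.
- If $\tau_*=D_{j_2}$, use one factor from each of $S_{j_1}$ and $S_{j_2}$, and the largest eigenvalue of $\Sigma$, which is at least $\gamma D_{j_1}$.

So $D_t\Lambda(t)(1+2\gamma\tau_*t)^{3/2}$ is nonincreasing. The density proportional to $D_t\Lambda(t)$ is therefore stochastically smaller than the density proportional to $(1+2\gamma\tau_*t)^{-3/2}$. Under the latter, $(1+2\gamma\tau_*t)^{-1}$ has mean $1/3$. Under the former, $2a_i'R_ta_i$ thus has mean at least $\gamma^2/3$, and (12) is positive.

### B.2 Proof of part (ii)

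Every weight in the dictionary takes values in $(0,1)$, because $b_0$ does and $\varepsilon>0$. The factor (5) also lies in $(0,1)$. Both terms of (6) are then positive. The exponent in (7) is negative, because $z>0$ and $0\le c\le1/2$.

### B.3 Proof of part (iii)

*Lower bound.* Take a safe predictor and average its MSE over $D_j\sim H_j$, $j\ne i$. The resulting gain is nonnegative for every $D$, so the weight given by Lemma 5 is safe. Integrating over $H$ gives $\bar M_i\ge R^*$. In the affine case the weight is linear, and $\bar M_i\ge R_L^*$.

*Upper bound.* We have
$$G(b;a,\eta,d)=E\Big\{\frac{2d(u-\eta)u}{a+d}\,b-u^2b^2\Big\}.$$
The coefficients of $b$ and $b^2$, multiplied by the density of $(u,w)$, are continuous in $(a,\eta,d)$ as elements of $L^1$. Since $0\le b\le1$, the functions $G(b;\cdot)$ are bounded and equicontinuous on compact sets, uniformly over *all* weights.

Let $u_j=(y_j-x_j'\beta)/\sqrt A$ and $w_j=S_j/A$. The errors of $\hat A_0$ and $\hat\beta_0$ are $O_p(m^{-1/2})$. By (b), uniformly over weights of rank at most $K$,
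$$\hat G(b)=|\mathcal P|^{-1}\sum_{j\in\mathcal P}\varphi_b(u_j,w_j)+O_p(Km^{-1/2}).$$
The summands are independent, with means $G_{H_j}(b)$ and variances $O(K^2)$. There are at most $K$ weights in the comparison. By Chebyshev's inequality, the averages are uniformly within $O_p(K^{3/2}|\mathcal P|^{-1/2})$ of their means. By R3 and equicontinuity, these means converge to $G_H(b)$ uniformly in $b$.

Since $K\le\log|\mathcal P|$, it follows that $\max_b|\hat G(b)-G_H(b)|\to0$ in probability. Since $K\to\infty$, Lemma 4 shows that $G_H(\hat b)$ converges in probability to the supremum in the definition of $R^*$, or of $R_L^*$.

The conditional gain (2) is at most $3D+2A+2(\hat\mu-\mu)^2$ in absolute value, which is bounded in $L^2$. On $\mathcal G$ the weight used is $\hat b$, which is independent of $D_i$. By Lemma 2 and equicontinuity, the average gain is $A\,EG_H(\hat b)+o(1)$. Bounded convergence completes the proof.

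### B.4 Proof of part (iv)

In the linear version, $(\hat B_i,\hat\mu)$ is independent of $(v_i,e_i)$. Hence
$$M_i(\hat\theta_i)=D\,E(1-\hat B_i)^2+E[\hat B_i^2\{A+(\hat\mu-\mu)^2\}].$$
A $\chi^2_{\nu+2}$ variable times an independent $\mathrm{Beta}(\nu/2,1)$ variable is $\chi_\nu^2$. Together with (8), this gives, for bounded $f$,
$$E\Big\{\frac{S_i}2\int_0^1t^{\nu/2-1}f(tS_i)\,dt\Big\}=D\,Ef(S_i).$$
Conditioning on the other areas, the first term of (6) is exactly unbiased for $D\,E(1-\hat B_i)^2$. The bias of $\hat M_i$ is thus the expectation of
$$\hat B_i^2\Big\{\hat A-A+\hat A\tanh\frac{2\hat\sigma^2\ell}{\hat A^2}+\hat V-(\hat\mu-\mu)^2\Big\}.\tag{13}$$
By Lemma 2, the event $\mathcal G^c$ contributes less than any power of $m^{-1}$.

On $\mathcal G$ we have $\hat B_i^2=F(\hat A_J)$, where $F(a)=\hat b(S_i/a)^2$. The random function $F$ depends only on $S_i$ and group $J_0$, so it is independent of the data in $J$. It satisfies $F'(a)=-2F(a)\ell(S_i/a)/a$. By (c), $|F'|\le CK$ and $|F''|\le CK^2$ on $[A/2,2A]$. Since $|\tanh x-x|\le|x|^3$, on $\mathcal G$ we have
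$$\begin{aligned}
F(\hat A_J)\Delta&=F(A)\Delta+F'(A)\Delta^2+O(K^2|\Delta|^3),\\
F(\hat A_J)\hat A_J\tanh\frac{2\hat\sigma^2\ell}{\hat A_J^2}&=-\sigma^2F'(A)+O(K|\hat\sigma^2-\sigma^2|+K^2\sigma^2|\Delta|+K^3\hat\sigma^6),\\
F(\hat A_J)(\hat V-\eta_J^2)&=F(A)(\hat V-\eta_J^2)+O\{K|\Delta|(\hat V+\eta_J^2)\}.
\end{aligned}$$
These three expressions add up to (13). Dropping the restriction to $\mathcal G$ in the leading terms is again negligible. By independence, the leading terms then have total expectation
$$EF(A)\,E\Delta+EF'(A)\,(E\Delta^2-\sigma^2)+EF(A)\,E(\hat V-\eta_J^2)=O(m^{-3/2}).$$
By Lemma 2, the remainders have expectation $O(K^2m^{-3/2})$. Finally, $K\le\log m$.

### B.5 Proof of part (v)

We have $\xi S_i\sim D\chi_2^2$. So, given the other areas, $z$ is exponential with mean $d=D/\hat A$. Uniformly in $z>0$,
$$\exp\{-(1-2c)z-cz^2\}=e^{-z}\{1-c(z^2-2z)\}+O(c^2).$$
Also $Ee^{-z}=1/(1+d)$ and $E\{(z^2-2z)e^{-z}\}=-2d/(1+d)^3$. The conditional mean of $\tilde B_i$ is therefore
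$$\frac D{\hat A+D}-\frac{2c\hat A^2D}{(\hat A+D)^3}+O(c^2).$$
By Lemma 2 and Taylor's theorem, the first term has expectation $B_i+\sigma^2D/(A+D)^3+O(m^{-3/2})$. The rest has expectation $-\sigma^2D/(A+D)^3+O(m^{-3/2})$. ∎

## Appendix C. Proofs of Theorems 2 and 3

### C.1 Proof of Theorem 2(i)

The upper bound is Lemma 3. For the converse we use the information inequality method of Hodges and Lehmann (1951). By Lemma 5 and (3), it suffices to show that $r\ge2/(\nu+2)$ whenever some weight satisfies
$$E_d[\{b-B(d)\}^2u^2]\le r\,\omega(d)\quad\text{for all }d>0.$$

Let $\phi$ be the standard normal density and put $\bar b(w)=\int b(u,w)u^2\phi(u)\,du$. The density of $u$ is at least $(1+d)^{-1/2}\phi(u)$. By Jensen's inequality, $E_d\{\bar b-B(d)\}^2\le rd^2$. Since $|B(d)-d|\le d^2$, we get $E_d(\bar b-d)^2\le(\sqrt r+d)^2d^2$.

Write $E_d\bar b=d\,q(d)$. The Fisher information in $w$ is $\nu/(2d^2)$, so the Cramér–Rao inequality gives
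$$\{q(d)-1\}^2+\frac2\nu\{q(d)+dq'(d)\}^2\le(\sqrt r+d)^2.$$
Thus $q$ is bounded near zero, which forces $dq'(d)\to0$ along some sequence $d\to0$. Hence
$$r\ge\min_q\{(q-1)^2+2q^2/\nu\}=\frac2{\nu+2}.$$

### C.2 Proof of Theorem 2(ii)

Let $d=D/A$, $d_*=\kappa d$ and $I(x)=(x-1-\log x)/2$. Then $B(d_*)=B(d)/2$. By (3), the excess risk is $A$ times the infimum of $E_d[\{b-B(d)\}^2u^2]$ over safe weights.

*Upper bound.* Fix $d_*<d_2<d_1<d$. Let $b=B(d)$ if $w\ge\nu d_1$, and $b=b_0$ otherwise. By Chernoff's bound,
$$E_d[\{b-B(d)\}^2u^2]\le(1+d)e^{-\nu I(d_1/d)}.$$
This linear weight is safe if $E_{d'}\{b/B(d')-1\}^2\le1$ for all $d'$. By (3) and Lemma 3, that expectation is at most
$$\frac2{\nu+2}+\Big\{\frac{B(d)}{B(d')}-1\Big\}^2P_{d'}(w\ge\nu d_1).$$
For $d'\ge d_2$, the ratio $B(d)/B(d')$ lies in a fixed compact subset of $(0,2)$. The second term is then at most a constant below one. For $d'<d_2$, it is at most
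$$(1+d_2)^2d_1^{-2}\,E\big[(\chi_\nu^2/\nu)^2;\ \chi_\nu^2/\nu\ge d_1/d_2\big],$$
which tends to zero. So $b$ is safe for large $\nu$. Now let $d_1\downarrow d_*$.

*Lower bound.* Let $b$ be safe, and fix $0<\epsilon<d'<d_*$. Safety at $d'$ gives $E_{d'}(b^2u^2)\le2B(d')E_{d'}(bu^2)$. By Cauchy–Schwarz, $E_{d'}(bu^2)\le2B(d')(1+d')$. Hence
$$E_{d'}[\{B(d)-b\}u^2]\ge c_1:=\{B(d)-2B(d')\}(1+d')>0.$$
The event $\mathcal A=\{w\ge\nu(d'-\epsilon)\}$ has $P_{d'}$-probability tending to one. For large $\nu$, uniformly in $b$, the last expectation restricted to $\mathcal A$ is at least $c_1/2$. Cauchy–Schwarz then gives
$$E_{d'}[\{b-B(d)\}^2u^2;\mathcal A]\ge\frac{c_1^2}{4(1+d')}.$$
On $\mathcal A$,
$$p_d/p_{d'}\ge(1+d)^{-1/2}\exp[-\nu\{I(d'/d)+\epsilon/d'\}].$$
Change measure to $P_d$, and let $\nu\to\infty$, $\epsilon\to0$ and $d'\uparrow d_*$ in turn. The upper bound used a linear weight, so the result covers both $R^*$ and $R_L^*$. ∎

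### C.3 Proof of Theorem 3

Work in $L^2$ of the measure with density $u^2\int p_{D/A}\,dH(D)$. There,
$$G_H(b)=\|b_H\|^2-\|b-b_H\|^2.$$
Each set of weights $\{b:G_d(b)\ge0\}$ is convex, and it is closed by dominated convergence. So $b^*$ is the unique projection of $b_H$ onto the safe weights.

The weight $b_H$ is bounded below by a positive constant, whereas safe weights satisfy $E_d(b^2u^2)\le4\omega(d)\to0$ as $d\to0$. Hence $b_H$ is not safe, and $G_H(b^*)<G_H(b_H)$.

Let $d_1,d_2,\dots$ be dense in $(0,\infty)$, and let $b_n$ be the projection of $b_H$ onto the weights with $G_{d_k}(b)\ge0$ for $k\le n$. These closed convex sets decrease to the set of safe weights, because $G_d(b)$ is continuous in $d$. So $b_n\to b^*$ in norm.

The weight $b_0$ satisfies all the constraints strictly. By the Lagrange multiplier theorem for convex programs, $b_n$ maximizes $G_H+\sum_{k\le n}\lambda_kG_{d_k}$ over all weights, for some $\lambda_k\ge0$. Pointwise maximization identifies $b_n$ as the posterior mean of $B(D/A)$ under the prior proportional to $H$ plus masses $\lambda_k$ at the points $Ad_k$. ∎

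## References

- Bell, W. R. (2008). Examining sensitivity of small area inferences to uncertainty about sampling error variances. U.S. Census Bureau working paper.
- Berger, J. O. and Bock, M. E. (1976). Combining independent normal mean estimation problems with unknown variances. *Ann. Statist.* 4.
- Brown, L. D. and Cohen, A. (1974). Point and confidence estimation of a common mean and recovery of interblock information. *Ann. Statist.* 2.
- Brown, L. D., Nie, H. and Xie, X. (2011). Ensemble minimax estimation for multivariate normal means. Technical report.
- Cohen, A. and Sackrowitz, H. B. (1974). On estimating the common mean of two normal distributions. *Ann. Statist.* 2.
- Fay, R. E. and Herriot, R. A. (1979). Estimates of income for small places. *J. Amer. Statist. Assoc.* 74.
- Graybill, F. A. and Deal, R. B. (1959). Combining unbiased estimators. *Biometrics* 15.
- Gu, J. and Koenker, R. (2017). Empirical Bayesball remixed. *J. Appl. Econometrics* 32.
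- Hirose, M. Y. and Lahiri, P. (2017). A new model variance estimator for an area level small area model to solve multiple problems simultaneously. arXiv:1701.04176.
- Hodges, J. L. and Lehmann, E. L. (1951). Some applications of the Cramér–Rao inequality. *Proc. Second Berkeley Symp.*
- Hodges, J. L. and Lehmann, E. L. (1952). The use of previous experience in reaching statistical decisions. *Ann. Math. Statist.* 23.
- Janson, S. (1997). *Gaussian Hilbert Spaces.* Cambridge University Press.
- Koenker, R. and Gu, J. (2026). A note on robustifying empirical Bayes. arXiv:2603.00704.
- Maiti, T., Ren, H. and Sinha, S. (2014). Prediction error of small area predictors shrinking both means and variances. *Scand. J. Statist.* 41.
- Maruyama, Y., Brown, L. D. and George, E. I. (2022). Ensemble minimaxity of James–Stein estimators. arXiv:2206.10856.
- Morris, C. N. (1983). Parametric empirical Bayes inference: theory and applications. *J. Amer. Statist. Assoc.* 78.
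- Nemirovsky, A. S. and Yudin, D. B. (1983). *Problem Complexity and Method Efficiency in Optimization.* Wiley.
- Neyman, J. and Scott, E. L. (1948). Consistent estimates based on partially consistent observations. *Econometrica* 16.
- Prasad, N. G. N. and Rao, J. N. K. (1990). The estimation of the mean squared error of small-area estimators. *J. Amer. Statist. Assoc.* 85.
- Rao, J. N. K. and Rao, J. S. (2026). Inferential issues in model-based small area estimation: some history and selective recent advances. arXiv:2611.04281.
- Rivest, L.-P. and Vandal, N. (2002). Mean squared error estimation for small areas when the small area variances are estimated. *Proc. Int. Conf. on Recent Advances in Survey Sampling.*
- Sinha, B. K. (1985). Unbiased estimation of the variance of the Graybill–Deal estimator of the common mean of several normal populations. *Canad. J. Statist.* 13.
- Sugasawa, S., Tamae, H. and Kubokawa, T. (2017). Bayesian estimators for small area models shrinking both means and variances. *Scand. J. Statist.* 44.
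- Wang, J. and Fuller, W. A. (2003). The mean squared error of small area predictors constructed with estimated area variances. *J. Amer. Statist. Assoc.* 98.
- You, Y. and Chapman, B. (2006). Small area estimation using area level models and estimated sampling variances. *Survey Methodology* 32.
- Zhao, Z. and Sugasawa, S. (2026). Nonparametric $f$-modeling for empirical Bayes inference with unequal and unknown variances. arXiv:2604.21865.
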